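\documentclass[12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cat}{{}^{\frown}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{On Low$_n$-Cuppable Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wu, and Zhang introduced the class $\LC_n$ of c.e.\ degrees that are
cupped to $\dg 0'$ by a low$_n$ c.e.\ degree. They showed that
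$\LC_1\neq\LC_2$ and left open whether the later inclusions are proper.
We show that $\LC_n\neq\LC_{n+1}$ for every $n$. In fact, for each degree
$\dg t$ c.e.\ in and above $\dg 0'''$, we build a c.e.\ degree that has a
cupping partner $\dg c$ of least possible double jump, with
$\dg 0''<\dg c''<\dg 0'''$ and $\dg c'''=\dg t$. We also show that, for
each $n\geq1$, there is a c.e.\ degree whose cupping partners are all
high$_{n+1}$ but not all high$_n$.
\end{abstract}

\section{Introduction}

A c.e.\ degree $\dg w$ is a \emph{cupping partner} of a c.e.\ degree
$\dg a$ if $\dg a\vee\dg w=\dg 0'$, and $\dg a$ is \emph{cuppable} if it
has an incomplete cupping partner. How weak the partners of $\dg a$ can be
is tied to how quickly the sets in $\dg a$ can be enumerated. The first
result of this kind is due to Ambos-Spies, Jockusch, Shore, and Soare
\cite{AJSS}, who proved that a c.e.\ degree has a low cupping partner iff
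it contains a promptly simple set. Their theorem leads to the following
general problem.

\begin{question}\label{Q:general}
Which levels of the high/low hierarchy occur as the lowest level containing
a cupping partner of some c.e.\ degree?
\end{question}

We show that every level occurs. We first review what was known.

\subsection{Low$_n$-cuppable degrees}

Recall that a c.e.\ degree $\dg w$ is \emph{low$_n$} if
$\dg w^{(n)}=\dg 0^{(n)}$ and \emph{high$_n$} if
$\dg w^{(n)}=\dg 0^{(n+1)}$.

\begin{definition}[Li, Wu, and Zhang \cite{LWZ}]
A c.e.\ degree is \emph{low$_n$-cuppable} if it has a low$_n$ cupping
partner. The class of these degrees is denoted $\LC_n$.
\end{definition}

\begin{theorem}[Li, Wu, and Zhang \cite{LWZ}]
$\LC_1\subsetneq\LC_2\subseteq\LC_3\subseteq\cdots$.
\end{theorem}

Downey, Greenberg, Miller, and Weber \cite{DGMW} sharpened the first
inclusion by showing that $\LC_1$ is properly contained in the class of
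degrees with an array computable partner. Greenberg, Ng, and Wu \cite{GNW}
proved that the latter class is exactly $\LC_2$. They also refuted a
conjecture of Li by showing that the classes $\LC_n$ do not exhaust the
cuppable degrees.

\begin{theorem}[Greenberg, Ng, and Wu \cite{GNW}]
There is a cuppable degree all of whose cupping partners are high.
\end{theorem}

Thus low$_1$, low$_2$, and high$_1$ all occur in
Question~\ref{Q:general}. To our knowledge, no level in between has been
shown to occur. The results above leave open even the possibility that
every degree with a nonhigh partner has a low$_2$ partner. In particular,
they leave the following question from the work of Li, Wu, and Zhang.

\begin{question}\label{Q:LC}
Is $\LC_2\neq\LC_3$? Is $\LC_n\neq\LC_{n+1}$ for every $n\ge 2$?
\end{question}

\subsection{Least double jumps}

We answer both questions by means of two theorems, proved in
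\S\ref{S:triple} and \S\ref{S:high2}.

\begin{theorem}\label{T:triple}
Let $\dg t\geq\dg 0'''$ be c.e.\ in $\dg 0'''$. There are a c.e.\ degree
$\dg a$ and a nonhigh cupping partner $\dg c$ of $\dg a$ such that
\begin{enumerate}
\item $\dg c''\leq\dg w''$ for every cupping partner $\dg w$ of $\dg a$, and
\item $\dg 0''<\dg c''<\dg 0'''$ and $\dg c'''=\dg t$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:high2}
There is a c.e.\ degree that has a nonhigh cupping partner and all of whose
cupping partners are high$_2$.
\end{theorem}

The hypothesis on $\dg t$ is necessary, since it holds for the triple jump
of any c.e.\ degree.

\begin{corollary}\label{C:main}
\begin{enumerate}
\item $\LC_n\subsetneq\LC_{n+1}$ for every $n\geq2$.
\item For every $n\geq1$, there is a c.e.\ degree whose cupping partners
are all high$_{n+1}$ but not all high$_n$.
\item There is a c.e.\ degree outside $\bigcup_n\LC_n$ with a cupping
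partner that is not high$_n$ for any $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{T:triple} gives the case $n=2$ of (1) when $\dg t=\dg 0'''$,
and the case $n=2$ of (2) when $\dg t=\dg 0^{(4)}$. The case $n=1$ of (2)
is Theorem~\ref{T:high2}. For the remaining cases, take a c.e.\ degree
$\dg d$ that is, respectively, low$_{n+1}$ but not low$_n$, high$_{n+1}$
but not high$_n$, or in none of the classes low$_k$ and high$_k$
(see \cite[VIII.3]{Soare}). Apply Theorem~\ref{T:triple} with
$\dg t=\dg d'''$. Then $\dg d^{(k)}=\dg c^{(k)}\leq\dg w^{(k)}$ for all
$k\geq3$ and all partners $\dg w$.
\end{proof}

\subsection{The method}

The proof has two layers. In \S\ref{S:control}, a computable construction
reduces the double jumps of the partners of a set $A$ to a single
$\Sigma^0_3$ set $Z$, over which we have partial control. In
\S\ref{S:triple} and \S\ref{S:high2}, we exercise that control by priority
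arguments with oracle $\emptyset''$. The recursion theorem joins the layers.

Several ingredients are borrowed. Coding $K$ by markers that enumerations
into $A$ can lift, and forcing changes in a potential partner by means of
agitators, are standard in cupping arguments such as \cite{LWZ,GNW}.
Deciding a $\Pi^0_2$ question about a set by inspecting computations only
at the stages of one node is the usual tree strategy for low$_2$ sets; see,
for example, \cite[\S5]{CGL}. Links, and the abandonment of the nodes under
a link, belong to the $\dg 0'''$ method that originates with Lachlan
\cite{Lachlan}; see \cite[Chapter XIV]{Soare}. The argument in
\S\ref{S:triple} is modeled on the Sacks jump theorem
\cite[VIII.3]{Soare}. Our notation follows \cite{Soare}.

\section{Controlling the double jumps of cupping partners}\label{S:control}

We build c.e.\ sets $A$ and $C$ and an auxiliary c.e.\ set $E$. Let
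$(\Phi_e,W_e)_{e\geq1}$ list all pairs consisting of a Turing functional
and a c.e.\ set. We add the pair given by $W_0=E$ and
$\Phi_0(A\oplus W_0;x)=W_0(x)$. An index $e$ is \emph{good} if
$\Phi_e(A\oplus W_e)=E$, and \emph{bad} otherwise. Note that $0$ is good,
that the set of bad indices is $\Sigma^0_3$, and that every c.e.\ set $W$
with $K\leq_T A\oplus W$ is $W_e$ for some good $e$.

Fix a computable map assigning to each $n$ a finite set $I(n)$ with
$0\in I(n)$. Call $n$ \emph{$e$-suitable} if $e\in I(n)$ and all smaller
members of $I(n)$ are good.

\begin{theorem}\label{T:control}
Let $B$ be $\Pi^0_2$ and let $X,Y$ be $\Sigma^0_3$. Uniformly in indices
for these sets, there are c.e.\ sets $A,C,E$ and partial
$\emptyset''$-computable functions $\lambda,\chi$ as follows. The domain
$Z$ of $\lambda$ is a subset of $B$, and $\lambda(n)\geq n$ for $n\in Z$.
Moreover, writing $Z^*=\bigcup_{n\in Z}[n,\lambda(n)]$, we have:
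\begin{enumerate}
\item $K\leq_T A\oplus C$.
\item $C$ is not high, and $C''\leq_T Z\oplus\emptyset''$.
\item If $n\in Y$, then $\chi(n)$ converges and equals $Z(n)$.
\item If $n\in Z-X$, then $I(n)$ contains a bad index.
\item $(B\cap X)-Y\subseteq Z^*$.
\item If $e$ is good and almost every $n\in B-Y$ is $e$-suitable, then
$Z\leq_T W_e''$.
\end{enumerate}
\end{theorem}

The rest of this section proves Theorem~\ref{T:control}. We first sketch
the idea. For each $n\in B$, a parent node maintains infinitely many
\emph{guards}. A guard protects some computations $\Phi_e(A\oplus W_e;a)=0$
from changes in $A$. If $n\in X$, we repeatedly put such numbers $a$ into
$E$. Then $W_e$ must destroy the computations of some guard infinitely
often, and $W_e''$ can detect this. If $n\in Y$, we dismiss almost all the
guards. The set $Z$ records, roughly, which parents have a guard whose
computations are destroyed infinitely often. A bad $e$ can bring this about
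without our help, which is why $Z$ need not be contained in $X$.

To control $C''$ we must change $A$, and below such a guard we may do so
only while the guard has no computation to protect. We can force such a
moment by enumerating into $E$. The danger is that the guard then needs a
new number $a$, whose computation may again be destroyed, so that the cycle
repeats forever even for a good $e$. Each guard therefore has a finite list
of agitators and a counter, arranged so that after a forced change the
guard protects only agitators earlier in the list than the one just used.

\subsection{Tree Argument}

We use a pairing function that is increasing in both arguments. By the
usual normal forms, there are uniformly c.e.\ sets $B_n$ and $V_m$ and a
c.e.\ set $D$ such that:
\begin{itemize}
\item $n\in B$ iff $B_n$ is infinite;
\item if $n\in X$, then $V_{\pair ni}$ is infinite for almost all $i$, and
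if $n\notin X$, then $V_{\pair ni}$ is finite for all $i$;
\item $n\in Y$ iff $\pair ni\in D$ for almost all $i$.
\end{itemize}
Let $\Psi_j$ list the Turing functionals. Computations are always evaluated
with the current sets, and those seen at stage $s$ have use less than $s$.
A \emph{large} number exceeds the current stage, every number already in
$A\cup C$, and every number previously chosen as large.

\subsubsection{The Tree}

We write $\subset$ for proper extension of nodes. There are three kinds of
nodes.
\begin{itemize}
\item A node $\tau$ of length $3l$ is an \emph{$\mathcal N$-node}. Its
outcomes are $\infty<_L\fin$.
\item A node $\rho$ of length $3n+1$ is a \emph{parent} with \emph{name}
$n$. Its outcomes are $\infty<_L\fin$.
\item A node $\sigma$ of length $3m+2$, where $m=\pair ni$, is a
\emph{test}. Its parent is $\rho(\sigma)=\sigma\res(3n+1)$. If $\sigma$ is
active, as defined below, its outcomes are the members of $I(n)$ together
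with $\fin$. We regard $\fin$ as smaller than every number, and we put
larger outcomes to the \emph{left}. An inactive test has only the outcome
$\fin$.
\end{itemize}

A \emph{trigger} is a node $\sigma\cat e$ where $\sigma$ is a test and
$e\neq\fin$. It \emph{closes} the nodes $\beta$ with
$\rho(\sigma)\subseteq\beta\subseteq\sigma$. A node $\beta\subset\alpha$ is
\emph{closed at $\alpha$} if some trigger contained in $\alpha$ closes it,
and \emph{open at $\alpha$} otherwise. A parent $\rho$ is \emph{live at
$\alpha$} if $\rho\cat\infty\subseteq\alpha$ and $\rho$ is open at
$\alpha$. A test $\sigma$ is \emph{active} if $\rho(\sigma)$ is live at
$\sigma$. This defines a finitely branching computable tree.

\begin{remark}\label{R:open}
Let $\beta\subset\beta'\subset\alpha$. If $\beta$ is open at $\alpha$, it
is open at $\beta'$. If $\beta$ is open at $\beta'$ and $\beta'$ is open at
$\alpha$, then $\beta$ is open at $\alpha$, because a trigger that properly
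extends $\beta'$ and closes $\beta$ also closes $\beta'$.
\end{remark}

\subsubsection{Markers and the $\mathcal N$ module}

We code $K$ by markers $\gamma(k)$, with $\gamma(k)=k$ initially. To
\emph{lift from $k$} is to choose a large $L$ and set $\gamma(k')=L+k'$ for
all $k'\geq k$. Whenever we enumerate $\gamma(k)$ into $A$ or $C$, we lift
from $k$. So $\gamma(k)\geq k$ is strictly increasing in $k$, is
nondecreasing in time, and is outside the current $A\cup C$.

An $\mathcal N$-node $\tau$ works on $\Psi_j(C)$, where $j$ is the number
of $\mathcal N$-nodes $\beta\subset\tau$ that are open at $\tau$. It has
\emph{items} $(\tau,x)$ for $x\in\omega$. An item may have a
\emph{threshold}; initially none does. To \emph{reset} an item is to cancel
its threshold. We count this as a reset even if there is no threshold to
cancel.

When $\tau$ acts, let $c$ be the number of earlier visits to
$\tau\cat\infty$. If $\Psi_j(C;x)$ diverges for some $x\leq c$, go to
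$\tau\cat\fin$. Otherwise do the following.
\begin{enumerate}
\item Consider in turn the items of $\tau$ that have thresholds. If an item
has threshold $k$ and $K\res k$ has changed since the last visit to
$\tau\cat\infty$, the item enumerates $\gamma(k)$ into $A$.
\item Give a large threshold to each $(\tau,x)$ with $x\leq c$ that has
none. Go to $\tau\cat\infty$.
\end{enumerate}
No other numbers enter $A$.

\begin{remark}\label{R:large}
An item with a fixed threshold $k$ enumerates at most $k$ numbers. If an
item has no threshold at some moment of stage $s$, then everything it
enumerates later exceeds $s$. Likewise, if $\tau\cat\infty$ is visited at
stage $s$, then everything the items of $\tau$ enumerate later exceeds $s$,
because the change in $K\res k$ has lifted $\gamma(k)$.
\end{remark}

\subsubsection{Guards}

Let $\rho$ be a parent with name $n$, and let $m=\pair ni$. The
\emph{$(\rho,m)$-tests} are the active tests of length $3m+2$ that extend
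$\rho$. List them as $\sigma_1<_L\dots<_L\sigma_q$, and call $p$ the
\emph{position} of $\sigma_p$.

For each $e\in I(n)$ there is a \emph{guard} $(\rho,m,e)$. It is either
\emph{up} or \emph{down}, and it has a \emph{counter} $h\leq q$. Initially
it is down and $h=0$. For each $p$ with $0\le p\leq q$, we reserve for the
guard an infinite computable set, disjoint from all other such sets. The
least member of this set not yet in $E$ is the guard's current
\emph{$p$-agitator}.

A guard that is down \emph{can be raised} if $\Phi_e(A\oplus W_e;a)$
converges to $0$ for its current $p$-agitator $a$, for every $p\leq h$.
When it is \emph{raised}, it becomes up and records these agitators and the
greatest use $u$ of these computations. As soon as $A\res u$ or
$W_e\res u$ changes, the guard \emph{drops}: it becomes down, and we set
$h=q$. A drop caused by a change in $A$ is an \emph{injury}.

If a guard is told to \emph{spend} its $p$-agitator, where $p\leq h$, then
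it puts its recorded $p$-agitator into $E$ if it is up, and it does nothing
if it is down. The counter never changes while a guard stays up, so this
makes sense.

\begin{remark}\label{R:spend}
If $e$ is good and $(\rho,m,e)$ spends an agitator while up, then it later
drops. Otherwise we would have $\Phi_e(A\oplus W_e;a)=0$ for some $a\in E$.
\end{remark}

Guards are protected by resetting items. An $\mathcal N$-node $\tau$
\emph{watches} $(\rho,m,e)$ if either
\begin{itemize}
\item $|\tau|\leq3m$ and $\rho$ is live at $\tau$, or
\item $\tau\supseteq\sigma\cat o$ for some $(\rho,m)$-test $\sigma$ and
some outcome $o<e$.
\end{itemize}
At any moment, the \emph{bound} $b(\tau,x,\rho)$ is the maximum of:
\begin{itemize}
\item $|\tau|$ and $x$;
\item the last stage at which a node to the left of $\tau$ was visited;
\item the last stage at which $(\tau,x)$ was reset by a signal from a guard
whose parent properly extends $\rho$.
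\end{itemize}
Here a stage that does not exist counts as $0$. When $(\rho,m,e)$
\emph{signals}, we reset every item $(\tau,x)$ such that $\tau$ watches
$(\rho,m,e)$ and $m\leq b(\tau,x,\rho)$. Note that bounds never decrease.

\subsubsection{The parent and test modules}

When the $(\rho,m)$-test $\sigma$ in position $p$ acts, it looks for the
greatest $e$ such that $(\rho,m,e)$ has counter at least $p$. If there is
none, go to $\sigma\cat\fin$. Otherwise $(\rho,m,e)$ spends its
$p$-agitator, and each $(\rho,m,e')$ with $e'<e$ spends its $0$-agitator.
We create a \emph{link} from $\rho$ to $\sigma\cat e$, which we call a link
\emph{for} $(\rho,m,e)$, and we end the stage. An inactive test always goes
to its only successor.

When a parent $\rho$ with name $n$ acts, there are two cases.
\begin{enumerate}
\item There is a link from $\rho$ to $\sigma\cat e$, where $\sigma$ is the
$(\rho,m)$-test in position $p$. If some guard $(\rho,m,e')$ with
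$e'\leq e$ is up, go to $\rho\cat\fin$. Otherwise \emph{follow} the link:
remove it, set the counter of $(\rho,m,e)$ to $p-1$, let $(\rho,m,e)$
signal, and go directly to $\sigma\cat e$.
\item There is no link from $\rho$. Let $c$ be the number of earlier visits
to $\rho\cat\infty$. Consider the guards $(\rho,m,e)$ that are down and
have $m\leq c$ and $m$ not yet in $D$. If currently $|B_n|>c$ and all these
guards can be raised, then raise them, let each of them signal, and go to
$\rho\cat\infty$. Otherwise go to $\rho\cat\fin$.
\end{enumerate}

\subsubsection{The Construction}

At stage $s$, let $k$ be the number entering $K$, and enumerate $\gamma(k)$
into $C$. Advance the enumerations of the given c.e.\ sets, and let $W_0$
catch up with $E$. For each $m$ such that $V_m$ has just gained an element,
every guard $(\rho,m,e)$ spends its $0$-agitator.

Then visit the root. Whenever a node $\alpha$ is visited, reset all items
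of all $\mathcal N$-nodes to the right of $\alpha$. If $|\alpha|\geq s$,
end the stage. Otherwise $\alpha$ acts, and we visit the node that it goes
to, if any. Links are removed only by being followed, and guards are never
initialized. At any moment only finitely many guards are up and finitely
many items have thresholds, so the construction is effective.

\subsection{Verification}

\begin{lemma}\label{L:cup}
$K\leq_T A\oplus C$.
\end{lemma}

\begin{proof}
Each number is assigned as a threshold at most once. By
Remark~\ref{R:large}, each marker therefore moves finitely often. Given
$k$, use $A\oplus C$ to find a stage $s$ after which no number less than or
equal to the stage $s$ value of $\gamma(k)$ enters $A$ or $C$. Then
$k\in K$ iff $k\in K_s$.
\end{proof}

\subsubsection{The True Path}

\begin{lemma}\label{L:links}
\begin{enumerate}
\item If $\alpha$ is visited and $\beta\subset\alpha$ is open at $\alpha$,
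then $\beta$ and its successor along $\alpha$ are visited at the same
stage. In particular, a parent has at most one link at a time.
\item While there is a link from $\rho$, no node extending
$\rho\cat\infty$ is visited.
\item Suppose a node extending a trigger $\sigma\cat e$ is being visited.
Then $\sigma\cat e$ has been visited, and since its most recent visit no
$\beta$ with $\rho(\sigma)\cat\infty\subseteq\beta\subseteq\sigma$ has been
visited.
\item If $\alpha$ is visited finitely often, then only finitely many stages
visit extensions of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a link is followed on the way to $\alpha$, then its parent and all
the nodes it skips are closed at $\alpha$. So when an active test is
visited, its parent has just taken the outcome $\infty$ and has no link.

(2) Consider the first violation, and let $\sigma$ be the test that created
the link from $\rho$. The offending visit is not made from $\rho$. So it is
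made by following a link from some $\rho'\subset\rho$, created by a test
$\sigma'\supseteq\rho\cat\infty$. Since this is the first violation, that
link was created before the link from $\rho$. But then
$\sigma\supseteq\rho'\cat\infty$ was visited while $\rho'$ had a link,
which is an earlier violation.

(3) We use induction on visits. The claim is trivial for a visit to
$\sigma\cat e$, and it is inherited when we move from one extension of
$\sigma\cat e$ to another. The remaining possibility is that we follow a
link from a parent $\rho'\subset\sigma$, created by a test
$\sigma'\supseteq\sigma\cat e$. Since $\rho'$ is live at $\sigma'$, we have
$\rho'\cat\infty\subseteq\rho(\sigma)$. The claim held when $\sigma'$
created the link, and by (2) no extension of $\rho'\cat\infty$ has been
visited in between.

(4) Call a link \emph{crossing} if its parent is properly contained in
$\alpha$ and its test extends $\alpha$. After the last visit to $\alpha$,
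a stage can visit an extension of $\alpha$ only by following, and removing,
a crossing link, say from $\rho$ to $\sigma\cat e$. Only such stages create
crossing links, and each creates at most one. The parent of the new link is
live at an extension of $\sigma\cat e$, so it is shorter than $\rho$. Thus
each such stage lowers the sum of the lengths of the parents of the
existing crossing links, and no stage raises it.
\end{proof}

If $\alpha$ is visited infinitely often, so is one of its immediate
successors. For $\mathcal N$-nodes this is clear, and for parents it
follows from Lemma~\ref{L:links}(4). For tests it follows from
Lemma~\ref{L:links}(2), which shows that a link created by $\sigma$ is
followed before $\sigma$ is next visited. So we may define the \emph{true
path} $f$ by always taking the leftmost successor that is visited
infinitely often. We have $f\leq_T\emptyset''$ uniformly. By
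Lemma~\ref{L:links}(4), for each $\alpha\subset f$ only finitely many
stages visit nodes to the left of $\alpha$.

Call a guard \emph{infinitary} if it drops infinitely often, and
\emph{finitary} otherwise.

\begin{lemma}\label{L:tests}
\begin{enumerate}
\item A finitary guard signals finitely often, and finitely many links are
created for it.
\item If $\sigma\subset f$ is a $(\rho,m)$-test, then its outcome on $f$ is
the greatest $e$ such that $(\rho,m,e)$ is infinitary, or $\fin$ if there
is no such $e$.
\item If that outcome is a good index, then $V_m$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The guard is raised finitely often. Its counter increases only at
drops, and it strictly decreases whenever a link for the guard is followed.
So finitely many such links are followed, and at most one more is created.

(2) Let $\sigma$ have position $p$ and outcome $o$ on $f$. If $o\neq\fin$,
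then $(\rho,m,o)$ is infinitary by (1). Suppose $(\rho,m,e)$ is infinitary
and $e>o$. The nodes $\sigma_{p'}\cat e$ with $p'\leq p$ lie to the left of
$\sigma\cat o$, so eventually no link to them is followed. After the next
drop, the counter of $(\rho,m,e)$ is at least $p$ forever. Then $\sigma$
creates a link to some $\sigma\cat e'$ with $e'\geq e$ whenever it acts.
All these links are followed, contradicting the choice of $o$.

(3) Suppose the outcome $e$ is good and $V_m$ is finite. The guard
$(\rho,m,e)$ spends its $0$-agitator only when $V_m$ grows or a link is
created for some $(\rho,m,e')$ with $e'>e$. By (1) and (2), this happens
finitely often. For $1\leq p'<p$, it spends its $p'$-agitator only when
$\sigma_{p'}<_L\sigma$ is visited. So for each $p'<p$ the current
$p'$-agitator is eventually a fixed number outside $E$. As $e$ is good, the
computations on these finitely many numbers eventually become permanent.

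Now consider a later stage, beyond all visits to the left of $\sigma$, at
which a link to $\sigma\cat e$ is followed. The guard is down, and its
counter becomes $p-1$. If it is raised again, it records only permanent
computations. So it never drops again, contrary to (2).
\end{proof}

We can now define $Z$ and $\lambda$. Write $\rho_n=f\res(3n+1)$. Put $n$
into $Z$ in either of the following cases.
\begin{itemize}
\item $n\in B$ and $\rho_n\cat\fin\subset f$. Let $\lambda(n)=n$.
\item There is a trigger $\sigma\cat e\subset f$ with
$\rho(\sigma)=\rho_n$. Define $\lambda(n)$ by $|\sigma|=3\lambda(n)+2$.
\end{itemize}
In the second case, $\rho_n\cat\infty\subset f$ and so $n\in B$. The
trigger is unique, since it closes $\rho_n$. Clearly $\lambda$ is partial
$\emptyset''$-computable.

\subsubsection{The Double Jump of $C$}

\begin{lemma}\label{L:reset}
Suppose $\tau\subset f$ and $(\tau,x)$ is reset infinitely often. Then some
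trigger $\sigma\cat e\subset f$ closes $\tau$, and almost every time a link
to $\sigma\cat e$ is followed, the accompanying signal resets $(\tau,x)$.
\end{lemma}

\begin{proof}
Almost all resets of $(\tau,x)$ are due to signals, and $\tau$ watches only
guards whose parents are contained in $\tau$. Let $\rho'$ be the longest
parent whose guards reset $(\tau,x)$ infinitely often. Then
$b(\tau,x,\rho')$ is eventually constant, while
$b(\tau,x,\rho)\to\infty$ for all $\rho\subset\rho'$. So a single guard
$(\rho',m',e')$, with $m'\leq\lim b(\tau,x,\rho')$, resets $(\tau,x)$
infinitely often. This guard is infinitary and is watched by $\tau$. By
Lemma~\ref{L:tests}(2), the second clause in the definition of watching
cannot apply. Hence $|\tau|\leq3m'$ and $\rho'$ is live at $\tau$.

Either $\rho'$ is closed at $f\res(3m'+2)$, or this test is active and its
outcome on $f$ is not $\fin$. In both cases some trigger
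$\sigma\cat e\subset f$ closes $\rho'$, where $|\sigma|=3m+2$ and
$m\leq m'$. Let $\rho=\rho(\sigma)\subseteq\rho'$. Since $\rho'$ is open at
$\tau$, we have $\rho\subset\tau\subset\sigma$. As $\rho$ is live at
$\sigma$, it is live at $\tau$, so $\tau$ watches $(\rho,m,e)$. Finally,
$m\leq m'\leq b(\tau,x,\rho)$ from some point on.
\end{proof}

\begin{lemma}\label{L:C}
$C''\leq_T Z\oplus\emptyset''$, and $C$ is not high.
\end{lemma}

\begin{proof}
Call an $\mathcal N$-node $\tau=f\res3l$ \emph{final} if no trigger on $f$
closes it. This holds iff there is no $n\in Z$ with $n<l\leq\lambda(n)$, so
$Z\oplus\emptyset''$ can recognize the final nodes.

There are infinitely many final nodes. Indeed, if $f\res3l$ is not final,
take the least $n\in Z$ with $n<l\leq\lambda(n)$, and consider the
$\mathcal N$-node $f\res(3\lambda(n)+3)$. A trigger closing this node
cannot have a parent shorter than $\rho_n$, by minimality. It cannot have
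any other parent, since the other parents contained in this node are
already closed at it. So this node is final. By Remark~\ref{R:open}, the
$\mathcal N$-nodes open at a final node are exactly the earlier final
nodes. Hence, for each $j$, some final node $\tau$ works on $\Psi_j(C)$.

If $\Psi_j(C)$ is total, then clearly $\tau\cat\infty\subset f$.
Conversely, suppose $\tau\cat\infty\subset f$, and fix $x$. By
Lemma~\ref{L:reset}, $(\tau,x)$ has a permanent threshold $k$. Let $s$ be
the last stage at which this item receives a threshold or enumerates a
number. At stage $s$, the node $\tau$ sees $\Psi_j(C)$ converge on $[0,c]$
for its current count $c\geq x$, and after it acts, $\gamma(k)$ exceeds the
uses. By the choice of $s$, the set $K\res k$ never changes again. So all
numbers that later enter $C$ exceed these uses, and the computations are
correct. As $x$ was arbitrary, $\Psi_j(C)$ is total. Thus
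$Z\oplus\emptyset''$ computes $\{j:\Psi_j(C)\text{ is total}\}$, which has
the degree of $C''$.

If $\Psi_j(C)$ is total, let $v(c)$ be the value of $\Psi_j(C;c)$ seen when
$\tau$ takes the outcome $\infty$ with count $c$. Then $v$ is computable,
and we have just shown that $v(c)=\Psi_j(C;c)$ for infinitely many $c$. So
$\Psi_j(C)$ does not dominate $v+1$. By Martin's theorem \cite{Martin},
every high set computes a function that dominates all computable functions.
Hence $C$ is not high.
\end{proof}

\subsubsection{Injuries}

\begin{lemma}\label{L:injury}
Let $\sigma\subset f$ be a $(\rho,m)$-test whose outcome on $f$ is not
$\fin$. Assume that
\begin{equation}\label{E:H}
\text{no trigger on $f$ whose parent is shorter than $\rho$ closes $\rho$.}
\end{equation}
Then each guard $(\rho,m,e)$ is injured finitely often.
\end{lemma}

\begin{proof}
Suppose the guard is raised at stage $s$. We show that if $s$ is
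sufficiently large, then no item $(\tau,x)$ enumerates a number below $s$
while the guard remains up. By Remark~\ref{R:large}, an item is harmless if
it has no threshold just after the visit to $\rho\cat\infty$ at stage $s$.
Also, we may ignore any finite collection of items that are each reset
finitely often, since these enumerate finitely many numbers.

We may assume that $\tau\cat\infty$ is not to the left of $\sigma$, since
only finitely many stages visit such nodes. If $\tau$ is to the right of
$\rho\cat\infty$, its items are reset at stage $s$. The following cases
remain.

\emph{Case 1: $\tau\cat\infty\subseteq\rho$ and $\tau$ is open at $\rho$.}
Then $\tau\cat\infty$ is visited at stage $s$ before $\rho$, and
Remark~\ref{R:large} applies.

\emph{Case 2: $\tau\cat\infty\subseteq\rho$ and $\tau$ is closed at
$\rho$.} Let $\sigma'\cat e'\subseteq\rho$ be a trigger closing $\tau$,
with $|\sigma'|=3m'+2$. Then $\tau$ watches $(\rho(\sigma'),m',e')$. So
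every $(\tau,x)$ with $x\geq m'$ is reset whenever a link to
$\sigma'\cat e'$ is followed. By Lemma~\ref{L:links}(3), these items have
no thresholds when $\rho$ is visited. Now let $x<m'$, and suppose
$(\tau,x)$ is reset infinitely often. The trigger given by
Lemma~\ref{L:reset} has a parent shorter than $\rho$, so by \eqref{E:H} it
is contained in $\rho$. The same argument, applied to this trigger, shows
that $(\tau,x)$ has no threshold at almost all visits to $\rho$.

In the other cases $\tau\supseteq\rho\cat\infty$. Let $\bar\tau$ be the
restriction of $\tau$ to length $\min(|\tau|,3m+2)$.

\emph{Case 3: $\rho$ is closed at $\bar\tau$.} Then $\tau$ extends a
trigger $\sigma'\cat e'$, where $\sigma'\supset\rho$ is a
$(\rho',m')$-test, $\rho'\subseteq\rho$, and $m'<m$. Since $\rho'$ is live
at $\sigma'$ and $\rho$ is live at $\sigma$, Remark~\ref{R:open} shows that
$\rho'$ is live at $\sigma$. So $f\res(3m'+2)$ is a $(\rho',m')$-test with
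outcome $\fin$ on $f$. By Lemma~\ref{L:tests}, $\sigma'\cat e'$ is visited
finitely often. There are finitely many such triggers. By
Lemma~\ref{L:links}(4), only finitely many stages visit nodes $\tau$
falling under this case.

\emph{Case 4: $|\tau|\leq3m$ and $\rho$ is live at $\tau$.} There are
finitely many such $\tau$, and they watch the guard. So $(\tau,x)$ is reset
when the guard is raised, provided $m\leq b(\tau,x,\rho)$. If $\tau$ is to
the right of $\sigma$, this eventually holds for all $x$. Let
$\tau\subset\sigma$. The inequality always holds for $x\geq m$. Suppose
$x<m$ and $(\tau,x)$ is reset infinitely often, and let $\rho'$ be the
parent of the trigger given by Lemma~\ref{L:reset}. By \eqref{E:H},
$\rho'\supseteq\rho$. If $\rho'\supset\rho$, then
$b(\tau,x,\rho)\to\infty$. If $\rho'=\rho$, then the trigger is the
successor of $\sigma$ on $f$. Its signals reset $(\tau,x)$, so again
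$m\leq b(\tau,x,\rho)$ from some point on.

\emph{Case 5: $\tau\supseteq\sigma'\cat o$ for a $(\rho,m)$-test
$\sigma'$.} If $o<e$, then $\tau$ watches the guard and $m\leq|\tau|$, so
all items of $\tau$ are reset when the guard is raised. If $o\geq e$, then
the guard is down whenever $\sigma'\cat o$ is visited. Raising it entails a
visit to $\rho\cat\infty$. So by Lemma~\ref{L:links}(3), it is down
whenever $\tau$ is visited.
\end{proof}

\subsubsection{Satisfaction}

\begin{proof}[Proof of Theorem~\ref{T:control}]
Parts (1) and (2) are Lemmas~\ref{L:cup} and~\ref{L:C}.

(3) To compute $\chi(n)$, use $\emptyset''$ to search for $i_0$ such that
$\pair ni\in D$ for all $i\geq i_0$. The search succeeds if $n\in Y$. A
guard $(\rho_n,m,e)$ with $m\in D$ is raised finitely often and so is
finitary. By Lemma~\ref{L:tests}(2), $Z(n)$ can therefore be read from
$B(n)$ and $f\res(3\pair n{i_0}+3)$.

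(4) Suppose $n\in B-X$ and all members of $I(n)$ are good. By
Lemma~\ref{L:tests}(3), no trigger on $f$ has parent $\rho_n$. To see that
$n\notin Z$, it remains to rule out $\rho_n\cat\fin\subset f$. In that
case, there are finitely many raisings of guards of $\rho_n$, and finitely
many links from $\rho_n$ are created. Every guard that a link waits for was
either down or spent an agitator when the link was created. So each of
these links is followed, by Remark~\ref{R:spend}. Eventually, then,
$\rho_n$ has no link, and its count $c$ and the counters and current
agitators of its guards are constant. These agitators are not in $E$, so by
goodness all the required computations converge permanently to $0$. Since
$B_n$ is infinite, $\rho_n$ takes the outcome $\infty$ again, a
contradiction.

(5) Let $n\in(B\cap X)-Y$. If $\rho_n\cat\fin\subset f$, then $n\in Z$.
Otherwise choose $m=\pair ni\notin D$ with $V_m$ infinite. The guard
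$(\rho_n,m,0)$ is up at almost every visit to $\rho_n\cat\infty$, and by
Remark~\ref{R:spend} it cannot stay up forever. So it is infinitary. By
Lemma~\ref{L:tests}(2), $\rho_n$ is closed at $f\res(3m+3)$. Hence
$n\in Z^*$.

(6) We compute $Z(n)$ from $W_e''$ by recursion on $n$. If $n\notin B$,
then $n\notin Z$. The $e$-suitable numbers form a computable set. With
finitely many exceptions, the other members of $B$ are in $Y$, and for
these we use $\chi$. So let $n\in B$ be $e$-suitable. If
$\rho_n\cat\fin\subset f$, then $n\in Z$. If some $n'<n$ in $Z$ has
$\lambda(n')\geq n$, then $\rho_n$ is closed at $f\res(3\lambda(n')+3)$,
and $Z(n)$ can be read from this node.

In the remaining case, $\rho=\rho_n$ satisfies \eqref{E:H} and
$\rho\cat\infty\subset f$. We claim that $n\in Z$ iff the following holds.
\begin{quote}
There are $m=\pair ni\notin D$ and $s_0$ such that for all $s\geq s_0$, the
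guard $(\rho,m,e)$ is not injured at stage $s$, and if it is up with use
$u$ at the end of stage $s$, then $W_{e,s}\res u\neq W_e\res u$.
\end{quote}
This statement is $\Sigma^0_2$ in $W_e$, uniformly in $\rho$, so the claim
suffices. Note that a guard $(\rho,m,e)$ with $m\notin D$ is up at almost
every visit to $\rho\cat\infty$.

Suppose $n\notin Z$. Then no trigger on $f$ closes $\rho$, so all guards of
$\rho$ are finitary by Lemma~\ref{L:tests}(2). Each $(\rho,m,e)$ with
$m\notin D$ is therefore eventually up forever. From then on $W_e$ does not
change below its use, so the statement fails.

Suppose $n\in Z$. Let $\sigma\cat e^*\subset f$ be the trigger with parent
$\rho$, and let $m=\lambda(n)$. Since $(\rho,m,e^*)$ is infinitary,
$m\notin D$. If $V_m$ is infinite, then $(\rho,m,e)$ is infinitary by
Remark~\ref{R:spend}. If $V_m$ is finite, then $e^*$ is bad by
Lemma~\ref{L:tests}(3), and so $e^*>e$ by suitability. Then $(\rho,m,e)$ is
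down at every visit to $\sigma\cat e^*$, and again it is infinitary. By
Lemma~\ref{L:injury}, almost all of its drops are caused by $W_e$. So the
statement holds.
\end{proof}

\section{A partner with prescribed triple jump}\label{S:triple}

We now choose $B$, $X$, and $Y$. From here on, all constructions have
oracle $\emptyset''$, and ``stage'' refers to a stage of such a
construction. Note that $Z$, $Z^*$, and the set of bad indices are c.e.\ in
$\emptyset''$, and that $Z^*\leq_T Z\oplus\emptyset''$.

\subsection{Working with names}\label{SS:names}

We enumerate three $\Sigma^0_3$ sets $R$, $X$, and $Y$. From an index for
$R$ we obtain a $\Pi^0_2$ set $B$ that contains exactly one pair
$\pair ri$ for each $r\in R$, and no other numbers. To do so, take
uniformly c.e.\ sets $R_{r,j}$ such that $r\in R$ iff some $R_{r,j}$ is
infinite. Put $\pair r{\pair jv}$ into $B$ iff $R_{r,j}$ is infinite and
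$v$ is the least step after which no $R_{r,j'}$ with $j'<j$ gains an
element. If $n=\pair ri$ and $r=\pair yl$, let $I(n)$ consist of $0$ and
the members of the finite set with canonical index $y$.

By the recursion theorem relative to $\emptyset''$, we may use an index for
$R\oplus X\oplus Y$ while enumerating this set. So we have access to the
objects that Theorem~\ref{T:control} provides for $B,X,Y$. We keep a finite
set $\hat Z\subseteq Z$, initially empty, and we enumerate into $R,X,Y$
only through the following operations.
\begin{itemize}
\item \emph{Take a name of width $k$.} Let $y$ be the canonical index of
the set of $e\leq k$ not yet enumerated as bad. Choose $r=\pair yl$ greater
than every number seen so far, including uses and computed values of
$\lambda$. Put $r$ into $R$, and search for $n=\pair ri\in B$. The name $n$
is \emph{held} until it is released.
\item \emph{Release a held name $n$.} Put $n$ into $Y$ and compute
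$\chi(n)$. If $n\in Z$, add $n$ to $\hat Z$ and compute $\lambda(n)$.
\item \emph{Fire a held name $n$.} Put $n$ into $X$, wait until $n$ appears
in $Z^*$, and then release $n$.
\end{itemize}
Each stage performs finitely many operations. It begins by advancing the
enumerations of $Z^*$ and of the bad indices, and by releasing all held
names that have appeared in $Z^*$. A name that is taken and never released
is \emph{permanent}.

\begin{lemma}\label{L:names}
Any construction of this form has the following properties.
\begin{enumerate}
\item Every operation halts, and $B-Y$ is the set of permanent names.
\item No permanent name is in $Z^*$, and every member of $Z$ enters
$\hat Z$.
\item For each $k$, only finitely many names of width at most $k$ are in
$Z-X$.
\item If a name $n$ is not in $Z$, and no name held when $n$ was taken is
in $Z$, then $n\notin Z^*$.
\item Suppose there are finitely many permanent names of each width. Then
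$C''\equiv_T Z\oplus\emptyset''\leq_T W''$ for every c.e.\ set $W$ with
$K\leq_T A\oplus W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking halts by the choice of $B$, and releasing halts by
Theorem~\ref{T:control}(3). If we waited forever while firing $n$, then $n$
would be in $(B\cap X)-Y$ but not in $Z^*$, contrary to
Theorem~\ref{T:control}(5). Finally, $B$ is the set of names taken, and $Y$
is the set of names released.

(2) This follows from the way each stage begins, since
$Z\subseteq B\cap Z^*$.

(3) Once all bad $e\leq k$ have been enumerated, each new name $n$ of width
at most $k$ has only good indices in $I(n)$. Apply
Theorem~\ref{T:control}(4).

(4) Names are taken in increasing order. So any $n'<n$ in $Z$ was released
before $n$ was taken, and hence $\lambda(n')<n$.

(5) Let $W=W_e$ with $e$ good. Almost all permanent names have width at
least $e$ and are taken after all bad indices below $e$ have been
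enumerated. These names are $e$-suitable, so $Z\leq_T W''$ by
Theorem~\ref{T:control}(6). This applies in particular to $W=C$, and
$C''\leq_T Z\oplus\emptyset''$ by Theorem~\ref{T:control}(2).
\end{proof}

\subsection{Building $Z$}

Let $T\in\dg t$ be $\Sigma^0_4$. Fix sets $F_k$, uniformly c.e.\ in
$\emptyset''$, such that $k\in T$ iff $F_k$ is finite. Let $U_k$ list the
sets c.e.\ in $\emptyset''$, and let $\Theta_k$ list the Turing functionals
that have $\emptyset''$ as an additional oracle. We also enumerate a set
$G$.

We work on the tree $2^{<\omega}$, with $0<_L1$. A node of length $3k$
preserves a computation of $\Theta_k(Z)$ and makes $G\neq\Theta_k(Z)$. A
node of length $3k+1$ makes $U_k\neq\overline{Z^*}$. A node of length
$3k+2$ codes $T(k)$. A node $\alpha$ of the last two kinds may hold one
name, of width $|\alpha|$.

At stage $s$, after the initial releases, we start at the root and visit
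nodes of length less than $s$ as follows. To \emph{discard} a name is to
release it. We use the separate word to distinguish these releases from
those made by firing or at the start of a stage.

\emph{Nodes of length $3k$.} The \emph{witness} of $\alpha$ is
$x=\pair\alpha c$, where $c$ is the number of its earlier successes. We say
$\alpha$ is \emph{content} if it has succeeded and $\hat Z$ has not since
changed below the use of its latest success. If $\alpha$ is not content and
$\Theta_{k,s}(\hat Z;x)$ converges with use $u$, then $\alpha$ makes an
\emph{attempt}. It discards the names held by its extensions one at a time,
\emph{widest first}, and stops as soon as one of them turns out to be in
$Z\res u$. If this never happens, the attempt \emph{succeeds}, and we put
$x$ into $G$ iff the value of the computation is $0$. In every case, go to
$\alpha\cat1$.

\emph{Other nodes.} A node of length $3k+1$ is \emph{called} if it has
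never been called before and holds a name in $U_{k,s}$. A node of length
$3k+2$ is \emph{called} if $F_k$ has gained an element since the node's
previous visit.
\begin{itemize}
\item If $\alpha$ is called, fire its name if it has one, discard all names
held by extensions of $\alpha\cat1$, and go to $\alpha\cat0$.
\item If $\alpha$ is not called and holds no name, discard all names held
by extensions of $\alpha\cat1$, take a name for $\alpha$, and go to
$\alpha\cat1$.
\item Otherwise go to $\alpha\cat1$.
\end{itemize}

The order of discarding in an attempt matters. A name may turn out to be in
$Z$ because of a bad index, and this may spoil infinitely many attempts.
Discarding the widest names first ensures that only finitely many spoiled
attempts reach any given node.

\subsection{Verification}

The leftmost path $g$ visited infinitely often satisfies
$g(3k)=g(3k+1)=1$ and $g(3k+2)=T(k)$. So $g\equiv_T T$.

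Say that a name held by $\beta$ is \emph{prior to} $\alpha$ if
$\beta\cat1\subseteq\alpha$ or $\beta\cat1<_L\alpha$. When $\alpha$ is
visited, every held name is either prior to $\alpha$ or held by an
extension of $\alpha$. Indeed, any other name was released when some
$\delta$ with $\delta\cat0\subseteq\alpha$ was called earlier in the stage.

\begin{lemma}\label{L:finite}
Let $\alpha\subset g$.
\begin{enumerate}
\item Only finitely many names are ever prior to $\alpha$.
\item Suppose $|\alpha|=3k$, and no name prior to $\alpha$ is taken or
released after stage $s_0$. If $\alpha$ is content at some point after
stage $s_0$, it is content from then on. In particular, $\alpha$ succeeds
finitely often.
\item Only finitely many names held by $\alpha$ are discarded.
\item If $3\nmid|\alpha|$ and $\alpha\cat1\subset g$, then $\alpha$ holds a
permanent name.
\end{enumerate}
\end{lemma}

\begin{proof}
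We use induction on $|\alpha|$.

(1) This is trivial for the root. Let $\beta$ be the predecessor of
$\alpha$. A name prior to $\beta\cat0$ is prior to $\beta$. A name prior to
$\beta\cat1$ is prior to $\beta$, or is held by an extension of
$\beta\cat0$, or is held by $\beta$. If $\alpha=\beta\cat1$, then
$\beta\cat0$ is visited finitely often, and $\beta$ takes finitely many
names by (4).

(2) Just after a success, all held names are prior to $\alpha$, and all
names taken later exceed the use. So $\hat Z$ can then change below the use
only through the release of a name prior to $\alpha$.

(3) A name of $\alpha$ may be discarded because some $\beta$ with
$\beta\cat1\subseteq\alpha$ is called or takes a name. This happens
finitely often, by the definition of $g$ and by (1). Otherwise it is
discarded in an attempt by some $\beta\subset\alpha$. Such an attempt
either succeeds or stops at a name in $Z$ of width at most $|\alpha|$. That
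name is discarded and never fired, so it is not in $X$. By (2) and
Lemma~\ref{L:names}(3), there are finitely many such attempts.

(4) Apart from the names of $\alpha$ itself, finitely many names are ever
prior to $\alpha\cat1$. Choose a stage after which none of these is taken
or released, $\alpha$ is not called, no name of $\alpha$ is discarded, and
no name taken by $\alpha$ is in $Z-X$. Suppose $\alpha$ later takes a name
$n$. It is never fired, so $n\notin Z$. All other names held at that moment
are prior to $\alpha\cat1$. Hence they are permanent and are not in $Z$. By
Lemma~\ref{L:names}(4), $n\notin Z^*$. So $n$ is permanent. Since $\alpha$
takes a name at each late visit at which it has none, (4) follows.
\end{proof}

\begin{lemma}\label{L:upper}
$G\nleq_T Z\oplus\emptyset''$ and $(Z\oplus\emptyset'')'\leq_T T$.
\end{lemma}

\begin{proof}
Let $\alpha=g\res3k$, and let $s_0$ be as in Lemma~\ref{L:finite}(2).
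Suppose $\alpha$ is content at some point after stage $s_0$. Then the
computation of its last success is correct, by Lemma~\ref{L:names}(2). So
$\Theta_k(Z;x)$ converges and differs from $G(x)$, where $x$ is the witness
used in that success.

Suppose instead that $\alpha$ is never content after stage $s_0$. Then it
has a final witness $x$, and $\Theta_k(Z;x)$ diverges. For otherwise
$\alpha$ would make an attempt when $\hat Z$ was already correct below the
use. No held name is in $\hat Z$, so this attempt would succeed. In both
cases $G\neq\Theta_k(Z)$.

Given $i$, compute $k$ such that, for every $x$, $\Theta_k(Z;x)$ converges
iff $i\in(Z\oplus\emptyset'')'$. The oracle $T$ finds $\alpha=g\res3k$.
Since $T\geq_T\emptyset'''$, it also finds $s_0$ and decides which of the
two cases holds.
\end{proof}

\begin{lemma}\label{L:lower}
$Z\nleq_T\emptyset''$ and $T\leq_T(Z\oplus\emptyset'')'$.
\end{lemma}

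\begin{proof}
If $g\res(3k+1)$ is ever called, then the name it fires is in
$U_k\cap Z^*$. Otherwise its permanent name is in neither $U_k$ nor $Z^*$.
So $\overline{Z^*}$ is not c.e.\ in $\emptyset''$, and
$Z\nleq_T\emptyset''$.

We compute $g$ from $(Z\oplus\emptyset'')'$ by recursion. Given
$\alpha=g\res(3k+2)$, use $\emptyset'''$ to find a stage $s_0$ after which
no name of $\alpha$ is discarded. We claim that $\alpha\cat1\subset g$ iff
$\alpha$ holds a name outside $Z^*$ at some point after stage $s_0$. If
$\alpha\cat1\subset g$, then the permanent name of $\alpha$ is such a name.
If $\alpha\cat0\subset g$, then every name that $\alpha$ holds after stage
$s_0$ is eventually fired or released at the start of a stage, and so is in
$Z^*$. The condition in the claim is $\Sigma^0_1$ in $Z\oplus\emptyset''$,
so our oracle decides it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:triple}]
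Let $\dg a$ and $\dg c$ be the degrees of $A$ and $C$. By
Theorem~\ref{T:control}, $\dg c$ is a nonhigh cupping partner of $\dg a$.
There are at most $2^k$ permanent names of width $k$. So
Lemma~\ref{L:names}(5) gives part (1) and shows that $\dg c''$ is the
degree of $Z\oplus\emptyset''$. Since $G\leq_T\emptyset'''$, part (2)
follows from Lemmas~\ref{L:upper} and~\ref{L:lower}.
\end{proof}

\section{A nonhigh partner when all partners are high$_2$}\label{S:high2}

\begin{proof}[Proof of Theorem~\ref{T:high2}]
We use the operations of \S\ref{SS:names}. For each $k$ there is a
\emph{slot}, which may hold one name of width $k$. At stage $s$, after the
initial releases, we do the following.
\begin{enumerate}
\item If $k$ enters $\emptyset'''$ at stage $s$ and slot $k$ holds a name,
fire that name.
\item Find the least empty slot. Release the names in all later slots, and
take a name for the empty slot.
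\end{enumerate}

We show by induction that each slot $k$ gets a permanent name. Choose a
stage after which the earlier slots hold their permanent names, $k$ does
not enter $\emptyset'''$, and no name taken for slot $k$ is in $Z-X$. If
slot $k$ is empty at a later stage, it is refilled. By
Lemma~\ref{L:names}(2) and (4), the new name is not in $Z^*$, so it is
permanent.

Given $k$, we can therefore use $Z\oplus\emptyset''$ to find a stage at the
end of which slots $0,\dots,k$ all hold names outside $Z^*$. None of these
names is ever released. Indeed, the first one released could not be
released in step (2), since no earlier slot would be empty, and so it would
be in $Z^*$. Hence $k$ does not enter $\emptyset'''$ after this stage.

Thus $\emptyset'''\leq_T Z\oplus\emptyset''$. By Lemma~\ref{L:names}(5),
every cupping partner of $\deg(A)$ is high$_2$. By
Theorem~\ref{T:control}, $\deg(C)$ is a cupping partner that is not high.
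\end{proof}

\section{Open Questions}

Theorem~\ref{T:triple} prescribes the triple jump of $\dg c$ but not its
double jump. The obstacle is that bad indices can put numbers into $Z$.

\begin{question}
Which degrees c.e.\ in and above $\dg 0''$ occur as the least double jump
of a cupping partner of some c.e.\ degree?
\end{question}

At the level of the first jump, the least values $\dg 0'$ and $\dg 0''$
occur for cuppable degrees by \cite{AJSS} and \cite{GNW}. Our construction
gives only $\dg 0'<\dg c'<\dg 0''$, and it does not compare $\dg c'$ with
the jumps of the other partners.

\begin{question}
Is there a c.e.\ degree whose cupping partners have a least jump, lying
strictly between $\dg 0'$ and $\dg 0''$?
\end{question}

Finally, $\LC_1$ is a filter and is characterized by prompt simplicity
\cite{AJSS}.

\begin{question}
For $n\geq3$, is $\LC_n$ a filter? Can it be characterized by a condition
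on the speed of enumeration?
\end{question}

\end{document}
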